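\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\nd}{\overline{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{On Chv\'atal-type degree sequences forcing powers of Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chv\'atal's theorem from 1972 determines which degree sequences force a Hamilton cycle. Staden and Treglown asked for an analogue for the square of a Hamilton cycle. We prove a Chv\'atal-type theorem for all powers of Hamilton cycles, and for bounded degree graphs of small bandwidth. For squares it states that, for fixed $\eta>0$ and large $n$, it suffices that
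$d_i\geq i+j+\eta n$ or $d_j\geq n-j+\eta n$ or $d_{n-2i-\eta n}\geq n-i$
for all $i\leq j\leq n/3$. Up to the error terms, the same three bounds are necessary once the last two indices are increased by $i$. The theorem also answers, asymptotically and for every $r$, a question of Balogh, Kostochka and Treglown on perfect $K_r$-packings. The proof derives the degree conditions from the dual of a linear program.
\end{abstract}

\maketitle

\section{Introduction}

Dirac~\cite{dirac} proved that minimum degree $n/2$ guarantees a Hamilton cycle in a graph on $n\geq 3$ vertices. Write $C_n^{r-1}$ for the \emph{$(r-1)$th power} of the cycle on $n$ vertices, in which every $r$ consecutive vertices form a clique. When $r=3$ this is the \emph{square} of the cycle. P\'osa (for $r=3$) and Seymour~\cite{seymour} conjectured that minimum degree $(1-1/r)n$ guarantees a copy of $C_n^{r-1}$, and Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{kss} confirmed this for large $n$. If $r$ divides $n$ then $C_n^{r-1}$ contains a \emph{perfect $K_r$-packing}, that is, $n/r$ disjoint copies of $K_r$. So for large graphs their result strengthens the Hajnal--Szemer\'edi theorem~\cite{hs}.

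For Hamilton cycles one can say exactly what the degrees imply. A sequence of integers $0\leq d_1\leq\dots\leq d_n\leq n-1$ \emph{forces} a graph $H$ if $H$ is contained in every graph on $n$ vertices whose degree sequence is termwise at least as large.

\begin{theorem}[Chv\'atal~\cite{ch}]\label{chvatal}
For $n\geq 3$, the sequence $d_1\leq\dots\leq d_n$ forces a Hamilton cycle if and only if
$$d_i\geq i+1\quad\text{or}\quad d_{n-i}\geq n-i\qquad\text{for all } i<n/2.$$
\end{theorem}

The case in which the first alternative always holds is essentially an earlier theorem of P\'osa~\cite{posa}, and it has been extended to powers of cycles. Treglown~\cite{tre} showed that, for fixed $\eta>0$ and large $n$ divisible by $r$, the condition
\begin{equation}\label{posatype}
d_i\geq (r-2)n/r+i+\eta n\qquad\text{for all } i\leq n/r
\end{equation}
forces a perfect $K_r$-packing. Staden and Treglown~\cite{st} proved that for $r=3$ it forces the square of a Hamilton cycle. Lang and Sanhueza-Matamala~\cite{lsm} then proved that it forces $C_n^{r-1}$ for every $r$, as well as every $r$-colourable graph of bounded degree and small bandwidth.

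The distinctive feature of Chv\'atal's theorem is its second alternative, which lets vertices of very large degree compensate for vertices of very small degree. Staden and Treglown~\cite{st} raised the problem of finding an analogue of Theorem~\ref{chvatal} for the square of a Hamilton cycle, but had no conjecture for it. For perfect packings, a candidate sufficient condition was put forward in 2011.

\begin{question}[Balogh, Kostochka and Treglown~\cite{bkt}]\label{bktq}
Let $r$ divide $n$, and suppose that
$$d_i\geq (r-2)n/r+i\quad\text{or}\quad d_{n-(r-1)i+1}\geq n-i\qquad\text{for all } i\leq n/r.$$
Does this sequence force a perfect $K_r$-packing?
\end{question}

For $r=2$ the answer is yes, by Theorem~\ref{chvatal}. Li and Zhang~\cite{lz} very recently settled the case in which $r=3$ and the first alternative holds for all $i<n/3$. As far as we know, not even an asymptotic answer to the full question was available for any $r\geq 3$. We give one, with the stronger conclusion of a power of a Hamilton cycle. Throughout, $d_1\leq\dots\leq d_n$ denotes the degree sequence of the graph $G$, and non-integer indices are rounded up.

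\begin{theorem}\label{powers}
Let $r\geq 2$ and $0<\eta<1/r$, and let $n$ be sufficiently large. Suppose that $G$ is a graph on $n$ vertices with
$$d_i\geq (r-2)n/r+i+\eta n\quad\text{or}\quad d_{n-(r-1)i-\eta n}\geq n-i\qquad\text{for all } i\leq n/r.$$
Then $G$ contains the $(r-1)$th power of a Hamilton cycle.
\end{theorem}

For $r\geq 3$ a considerably weaker hypothesis suffices. We state it first for squares, next to a necessary condition.

\begin{theorem}\label{squares}
Let $0<\eta<1/3$ and let $n$ be sufficiently large.
\begin{itemize}
\item[(a)] A graph $G$ on $n$ vertices contains the square of a Hamilton cycle if
$$d_i\geq i+j+\eta n\quad\text{or}\quad d_j\geq n-j+\eta n\quad\text{or}\quad d_{n-2i-\eta n}\geq n-i$$
for all $1\leq i\leq j\leq n/3$.
\item[(b)] Every sequence that forces the square of a Hamilton cycle satisfies
$$d_i\geq i+j\quad\text{or}\quad d_{i+j}\geq n-j+1\quad\text{or}\quad d_{n-i+1}\geq n-i$$
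for all $1\leq i<j\leq n/3$.
\end{itemize}
\end{theorem}

Up to the error terms, (a) and (b) involve the same three bounds, but two of the indices differ by $i$. So Theorem~\ref{squares} stops short of a full characterisation. However, neither of these two indices in (a) can be moved to its position in (b) (see Proposition~\ref{indices}).

Our main result covers all $r$ and a larger class of subgraphs. A \emph{profile} (for $n$) is a tuple $(a,s_1,\dots,s_{r-2})$ of reals such that $0<a\leq n/r$ and $0\leq s_j\leq n/r-a$ for all $j$. When $r=2$ it consists of $a$ alone. A graph has \emph{bandwidth at most $b$} if its vertices can be labelled by distinct integers so that adjacent vertices have labels differing by at most $b$.

\begin{theorem}\label{main}
For every integer $r\geq 2$ and all reals $\Delta>r-1$ and $\eta>0$ there are $\beta>0$ and $n_0$ with the following property. Let $G$ be a graph on $n\geq n_0$ vertices such that every integer profile $(a,s_1,\dots,s_{r-2})$ satisfies at least one of
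\begin{itemize}
\item[(D1)] $d_a\geq (r-1)a+s_1+\dots+s_{r-2}+\eta n$;
\item[(D2)] $d_{a+s_1+\dots+s_j}\geq n-a-s_j+\eta n$ for some $1\leq j\leq r-2$;
\item[(D3)] at least $\lfloor\min\{\Delta a,\,(r-1)a+\eta n\}\rfloor$ vertices have degree at least $n-a$.
\end{itemize}
Let $H$ be a graph on $n$ vertices with maximum degree at most $\Delta$. If $H\subseteq C_n^{r-1}$, or if $H$ is $r$-colourable and has bandwidth at most $\beta n$, then $G$ contains $H$.
\end{theorem}

Every profile satisfies $(r-1)a+s_1+\dots+s_{r-2}\leq (r-2)n/r+a$, so Theorem~\ref{powers} follows on taking $\Delta=2r-2$. Theorem~\ref{squares}(a) follows from the case $r=3$, with $a=i$ and $s_1=j-i$. Theorem~\ref{main} also extends the bandwidth theorem of B\"ottcher, Schacht and Taraz~\cite{bst}. For bipartite $H$, a Chv\'atal-type bandwidth theorem was proved by Knox and Treglown~\cite{kt}.

Unlike these earlier bandwidth theorems, Theorem~\ref{main} allows $G$ to have bounded minimum degree. For $H=C_n^{r-1}$ the minimum degree may be $2r-2$, which is the least possible. For perfect packings we can take $\Delta=r-1+\eta$, and so come closer to Question~\ref{bktq}.

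\begin{corollary}\label{packing}
Let $r\geq 2$ and $0<\eta<1/r$, and let $n$ be a sufficiently large multiple of $r$. A graph $G$ on $n$ vertices has a perfect $K_r$-packing if
$$d_i\geq (r-2)n/r+i+\eta n\quad\text{or}\quad d_{n-(r-1)i+1-\lfloor\eta i\rfloor}\geq n-i\qquad\text{for all } i\leq n/r.$$
\end{corollary}

Conditions (D1) and (D2) alone show that (\ref{posatype}) is the endpoint $t=n/r$ of a family of P\'osa-type conditions. Each member of this family is asymptotically best possible.

\begin{corollary}\label{family}
Let $r\geq 3$ and $\eta>0$, let $n$ be sufficiently large, and let $1\leq t\leq n/r$ be an integer. A graph $G$ on $n$ vertices contains the $(r-1)$th power of a Hamilton cycle if $d_t\geq n-t+\eta n$ and
$$d_i\geq (r-2)t+i+\eta n\qquad\text{for all } i\leq t.$$
\end{corollary}

Indeed, (D2) holds if $a+s_j\geq t$ for some $j$, and otherwise (D1) holds.

The next section outlines the proof of Theorem~\ref{main}. Section~\ref{sec:extremal} contains the extremal examples and the proof of Theorem~\ref{squares}(b). We collect our tools in Section~\ref{sec:prelim}, and Sections~\ref{sec:fractional}--\ref{sec:final} are devoted to Theorem~\ref{main}.

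\section{Overview of the proof}\label{sec:overview}

We use an embedding theorem of Lang and Sanhueza-Matamala~\cite{lsm}. It reduces our task to finding a family of $r$-cliques which is tightly connected, has a perfect fractional packing, and retains these properties when a few vertices and edges are deleted.

\subsection{Finding a fractional packing}
Under (\ref{posatype}), an uncovered vertex of small degree can be exchanged with a vertex of larger degree in a packing. Repeating this makes the uncovered vertices have large degree; this is a key idea in~\cite{tre}. Under a Chv\'atal-type condition, the process can stop at any index where only the second alternative holds. The difficulty is to find a single profile at which all the alternatives fail together.

We obtain this profile from a linear program. Cover the vertices fractionally by cliques of order \emph{at most} $r$, with the least possible total weight. An optimal dual solution assigns each vertex a value, which we compare with $1/r$. Let $a$ be the weight of the cliques that contain a vertex of value greater than $1/r$. Then at least $a$ vertices have value greater than $1/r$, and these turn out to have small degree. At most $(r-1)a$ vertices have value less than $1/r$, and every other vertex turns out to have at least $a$ non-neighbours. The numbers $s_j$ come from a greedy choice inside one neighbourhood, as in Erd\H{o}s's proof~\cite{erdos} of the degree sequence form of Tur\'an's theorem. Every $r$-clique used in this argument is reached by exchanging one vertex at a time, so the argument works within one tight component. It is carried out in Section~\ref{sec:fractional}.

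\subsection{From a fractional packing to an embedding}
A tight component of $G$ may fall apart when a few edges are deleted. We therefore apply the above argument to random induced subgraphs of bounded order (Section~\ref{sec:typical}), and combine the resulting packings inside a robustly connected family of cliques (Section~\ref{sec:framework}). This use of small random subgraphs follows Lang~\cite{lang}. It proves Theorem~\ref{main} when (D3) has a linear error term for every $a$. In Section~\ref{sec:final} we reduce to that case, by showing that the vertices of largest degree may be treated as if they were adjacent to all others.

\section{Extremal examples for Theorem~\ref{main}}\label{sec:extremal}

Our examples rely on one observation. If $B$ is an independent set in $C_n^{r-1}$, then each vertex of $B$ forms a clique with its $r-1$ successors, and these $|B|$ cliques are disjoint. The first construction is that of~\cite[Proposition~17]{bkt}, with parts of variable size.

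\begin{proposition}\label{extremal}
Let $(a,s_1,\dots,s_{r-2})$ be an integer profile with $s_1\geq\dots\geq s_{r-2}\geq 1$. Every sequence that forces $C_n^{r-1}$ satisfies at least one of
\begin{itemize}
\item[(i)] $d_a\geq (r-1)a+s_1+\dots+s_{r-2}$;
\item[(ii)] $d_{(j+1)a+s_1+\dots+s_j}\geq n-a-s_j+1$ for some $1\leq j\leq r-2$;
\item[(iii)] $d_{n-a+1}\geq n-a$.
\end{itemize}
\end{proposition}

\begin{proof}
Partition $n$ vertices into sets $B,I_1,\dots,I_{r-2},C,S$ with $|B|=a$, $|I_j|=a+s_j$ and $|S|=a-1$. Join all pairs except those inside $B$, those inside a single $I_j$, and those between $B$ and $C$. Every copy of $K_r$ that meets $B$ also meets $S$. Since $|S|<|B|$, the graph does not contain $C_n^{r-1}$. The degrees in $B$, $I_j$, $C$ and $S$ are
$$(r-1)a+s_1+\dots+s_{r-2}-1,\qquad n-a-s_j,\qquad n-a-1,\qquad n-1$$
respectively, and they are non-decreasing in the order $B,I_1,\dots,I_{r-2},C,S$. So its degree sequence is termwise at least any sequence for which (i)--(iii) all fail.
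\end{proof}

The case $r=3$ is Theorem~\ref{squares}(b). Taking $a=i<t$ and $s_j=t-i$ gives a graph with $d_1=\dots=d_i=(r-2)t+i-1$ and $d_{i+1}=n-t$. Hence Corollary~\ref{family} is asymptotically best possible for all $t$ and $i$.

\begin{proposition}\label{indices}
For $\eta=1/1000$, Theorem~\ref{squares}(a) becomes false if $d_{n-2i-\eta n}$ is replaced by $d_{n-i-\eta n}$. It also becomes false if $d_j$ is replaced by $d_{i+j}$.
\end{proposition}

\begin{proof}
Let $k$ be large and $n=100k$, so $\eta n=k/10$. Partition $n$ vertices into sets $B,Q,I,C$ with $|B|=k$, $|Q|=2k-1$ and $|I|\in\{0,k\}$. Make $Q\cup C$ a clique, and add all edges between $B$ and $Q\cup I$ and between $I$ and $C$. Every triangle that meets $B$ has two vertices in $Q$, so there is no square of a Hamilton cycle.

Suppose that $I=\emptyset$; this graph also appears in~\cite{bkt}. Then $2k-1$ vertices have degree $n-1$, and all but $k$ vertices have degree at least $n-k-1$. So $d_{n-i-\eta n}\geq n-i$ for all $i\leq n/3$.

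Suppose that $|I|=k$. Then $d_1=3k-1$ and $d_{2k+1}=n-k-1$. If $i>k$ then $d_{n-2i-\eta n}\geq n-i$. If $i+j\leq 5k/2$ then $d_i\geq i+j+\eta n$. In the remaining case $j>3k/2$ and $i+j>2k$, so $d_{i+j}\geq n-j+\eta n$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
From now on $r\geq 2$ is fixed. For a vertex $v$ of a graph $G$ on $n$ vertices, $N(v)$ is its neighbourhood, $d(v)$ is its degree, and $\nd(v):=n-d(v)$ is its \emph{non-degree}. Thus $v$ counts as one of its own non-neighbours. We add a subscript when the graph is not clear. Cliques are identified with their vertex sets, and a \emph{$k$-clique} has $k$ vertices. For a function $y$ on the vertices we write $y(A):=\sum_{v\in A}y(v)$. A \emph{perfect fractional packing} of a set $V$ by a family of $r$-cliques in $V$ is a non-negative weighting of the family in which the cliques containing any given vertex of $V$ have total weight $1$. We write $x\ll y$ to mean that $x$ is sufficiently small in terms of $y$. All constants may depend on $r$.

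\subsection{Tight components}
Two $k$-cliques differ by an \emph{exchange} if they share $k-1$ vertices. The \emph{tight components} of $G$ are the classes of the equivalence relation on its $r$-cliques generated by exchanges. Statements like the next one are standard in this area.

\begin{lemma}\label{connect}
Let $G$ be a graph on $n$ vertices and let $\tau<n/r$. Let $L$ be a set of at least $n-\tau$ vertices, each of non-degree at most $\tau$. Then
\begin{itemize}
\item[(i)] every set of at most $r-1$ vertices of $L$ has at least $n-r\tau$ common neighbours in $L$, and every set of $r$ vertices of $L$ has a common neighbour in $G$;
\item[(ii)] all $r$-cliques with at most one vertex outside $L$ lie in the same tight component.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows by counting non-neighbours. For (ii), we first prove the following by induction on $k$. If every set of at most $k$ vertices of a graph $J$ has a common neighbour, then any two $k$-cliques of $J$ are joined by a sequence of exchanges. This is trivial for $k=1$. For $k\geq 2$, the induction hypothesis applied to $J[N(u)]$ joins any two $k$-cliques containing a vertex $u$. Moreover, $J$ is connected and each of its edges lies in a $k$-clique. The assertion follows.

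By (i), this applies to $J=G[L]$ with $k=r-1$. Suppose that two $(r-1)$-cliques $F,F'\subseteq L$ differ by an exchange. The $r$ vertices of $F\cup F'$ have a common neighbour $z$, and $F\cup\{z\}$ and $F'\cup\{z\}$ differ by an exchange. So all $r$-cliques containing $F$ or $F'$ lie in one tight component, which proves (ii).
\end{proof}

\subsection{Hamilton frameworks}
A subgraph $G'$ of a graph $G$ on $n$ vertices is a \emph{$\mu$-approximation} of $G$ if it has at least $(1-\mu)n$ vertices and $d_{G'}(v)\geq d_G(v)-\mu n$ for all $v\in V(G')$. Given a family $\cH$ of $r$-cliques, a vertex $v$ is \emph{linked} to $K\in\cH$ if $v\notin K$ and some member of $\cH$ consists of $v$ and $r-1$ vertices of $K$. We use the main theorems of~\cite[Section~3]{lsm} in the case of what are there called robust zero-free Hamilton frameworks.

\begin{theorem}[Lang and Sanhueza-Matamala~\cite{lsm}]\label{framework}
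For all $\Delta,\mu>0$ there are $\beta>0$ and $n_0$ with the following property. Let $G$ be a graph on $n\geq n_0$ vertices, and let $\cH$ be a family of $r$-cliques of $G$ such that every vertex is linked to at least $\mu n^r$ members of $\cH$. Suppose that, for every $\mu$-approximation $G'$ of $G$, the family $\cH'$ of members of $\cH$ that are cliques in $G'$ satisfies the following:
\begin{itemize}
\item[(F1)] $\cH'$ lies in one tight component of $G'$;
\item[(F2)] $\cH'$ contains all $r$-subsets of some $(r+1)$-clique of $G'$;
\item[(F3)] $V(G')$ has a perfect fractional packing by $\cH'$.
\end{itemize}
Then $G$ contains $C_n^{r-1}$, and every $r$-colourable graph on $n$ vertices with maximum degree at most $\Delta$ and bandwidth at most $\beta n$.
\end{theorem}

In~\cite{lsm}, tight components are defined through closed tight walks. Each of our components lies on such a walk: wind around the current clique, carry out an exchange by visiting the new vertex in place of the old one, and finally undo all exchanges in reverse order.

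\subsection{$\eta$-Chv\'atal graphs}
Most of the proof concerns the following slightly stronger form of our hypothesis.

\begin{definition}\emph{($\eta$-Chv\'atal)}
A graph on $n$ vertices is \emph{$\eta$-Chv\'atal} if every integer profile satisfies {\rm(D1)}, {\rm(D2)} or
\begin{itemize}
\item[(D3$'$)] at least $(r-1)a+\eta n$ vertices have degree at least $n-a$.
\end{itemize}
\end{definition}

\begin{proposition}\label{fewsmall}
Let $1/n\ll\eta\leq 1$ and $\xi:=\eta/(2r)$. In an $\eta$-Chv\'atal graph on $n$ vertices, at most $(1/r-\xi)n$ vertices have non-degree greater than $(1/r-\xi)n$.
\end{proposition}

\begin{proof}
Take $a:=\lfloor(1/r-\xi)n\rfloor$ and $s_1=\dots=s_{r-2}=0$. Then $(r-1)a+\eta n\geq n-a$. So each of (D1), (D2) and (D3$'$) implies that at least $n-a$ vertices have degree at least $n-a$.
\end{proof}

\section{A perfect fractional packing in one tight component}\label{sec:fractional}

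This section contains the central argument of the paper. It applies to graphs of every order.

\begin{definition}\emph{(Obstruction)}
An \emph{obstruction} in a graph on $n$ vertices is a profile $(a,s_1,\dots,s_{r-2})$, not necessarily integer, such that
\begin{itemize}
\item[(O1)] at least $a$ vertices have degree at most $(r-1)a+s_1+\dots+s_{r-2}$;
\item[(O2)] for each $1\leq j\leq r-2$, at least $a+s_1+\dots+s_j$ vertices have degree at most $n-a-s_j$;
\item[(O3)] at most $(r-1)(a+1)$ vertices $v$ satisfy $\nd(v)<a$ or $\nd(v)=1$.
\end{itemize}
\end{definition}

Suppose that $1\leq\tau<n/r$ and that at most $\tau$ vertices of $G$ have non-degree greater than $\tau$. Call these vertices \emph{small}, and the others \emph{large}. By Lemma~\ref{connect}, one tight component contains every $r$-clique with at most one small vertex. We call it the \emph{main component} of $G$.

\begin{lemma}\label{core}
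Let $G$ be a graph on $n$ vertices and let $1\leq\tau<n/r$. Suppose that at most $\tau$ vertices have non-degree greater than $\tau$. Then either $V(G)$ has a perfect fractional packing by the main component, or $G$ has an obstruction.
\end{lemma}

\begin{proof}
Write $V:=V(G)$, let $\cC$ be the main component, and assume that $V$ has no perfect fractional packing by $\cC$.

\medskip\noindent
\emph{Step 1. Defining $a$.}

\medskip\noindent
Let $\cF$ consist of $\cC$ together with all non-empty cliques that have fewer than $r$ vertices and at most one small vertex. Choose $w:\cF\to[0,\infty)$ with the least possible total weight subject to $\sum_{F\ni v}w(F)=1$ for all $v\in V$. Such weightings exist, since $\cF$ contains every single vertex. Call $F$ a \emph{tile} if $w(F)>0$. For every $A\subseteq V$ we have
\begin{equation}\label{count}
|A|=\sum_F w(F)\,|F\cap A|.
\end{equation}
In particular, the total weight is at least $n/r$. By linear programming duality and complementary slackness, there is $y:V\to\mathbb R$ such that
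\begin{equation}\label{dual}
y(F)\leq 1\ \text{ for all }F\in\cF,\qquad y(F)=1\ \text{ for all tiles }F.
\end{equation}
Let $V^+$, $V^0$ and $V^-$ be the sets of vertices on which $y$ is greater than, equal to and less than $1/r$ respectively. A tile is \emph{neutral} if it lies in $V^0$, and \emph{charged} otherwise. By (\ref{dual}), every neutral tile has $r$ vertices, every charged tile meets $V^+$, and every charged tile with $r$ vertices meets $V^-$.

Let $a$ be the total weight of the charged tiles. By assumption some tile has fewer than $r$ vertices, so $a>0$. Now (\ref{count}) gives
\begin{equation}\label{signs}
|V^+|\geq a\qquad\text{and}\qquad |V^-|\leq(r-1)a.
\end{equation}
Let $\nu(v)\in[0,1]$ be the total weight of the neutral tiles containing $v$. Note that $\nu$ vanishes outside $V^0$.

\medskip\noindent
\textbf{Claim 1.}
\emph{Every vertex of $V^+$ has at most $r-2$ neighbours in each neutral tile, and at most $r-1$ neighbours in each charged tile. Every large vertex of $V^+\cup V^0$ has a non-neighbour in each charged tile.}

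\medskip\noindent
If $v\in V^+$ had $r-1$ neighbours in a neutral tile, then with $v$ they would form a clique $F\in\cC$ with $y(F)>1$. Next suppose that $v\in V^+\cup V^0$ is adjacent to every vertex of a charged tile $F$. If $|F|=r$, then exchanging a vertex of $F\cap V^-$ for $v$ gives a member of $\cC$ that violates (\ref{dual}). If $|F|<r$ and $v$ is large, then $F\cup\{v\}$ has at most one small vertex. So it belongs to $\cF$, and again violates (\ref{dual}). This proves Claim~1.

\medskip
A large vertex in $V^+$ would have a non-neighbour in every tile, and so non-degree at least $n/r>\tau$ by (\ref{count}). Hence all vertices of $V^+$ are small, and
\begin{equation}\label{atau}
a\leq|V^+|\leq\tau.
\end{equation}
Claim~1 and (\ref{count}) also show that
\begin{equation}\label{nondeg}
\nd(v)\geq a+\nu(V\setminus N(v))\qquad\text{for every large }v\in V^0.
\end{equation}
Small vertices have non-degree greater than $\tau\geq a$. So every vertex of non-degree less than $a$ lies in $V^-$. A vertex outside $V^-$ of non-degree $1$ is large, so by Claim~1 it belongs to every charged tile. A charged tile has at most $r-1$ large vertices. Together with (\ref{signs}), this proves (O3).

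\medskip\noindent
\emph{Step 2. Exploring a neighbourhood.}

\medskip\noindent
Let $x$ be a vertex of largest degree in $V^+$. Put $W_1:=N(x)\cap V^0$ and $s:=\nu(W_1)$. By Claim~1 and (\ref{count}),
\begin{equation}\label{degx}
d(x)\leq(r-1)a+s.
\end{equation}
For $j=1,\dots,r-2$ in turn, define $\sigma_j$ and $W_{j+1}$ as follows.
\begin{itemize}
\item If $W_j$ contains a large vertex, let $v_j\in W_j$ have the least non-degree in $G$. Put $\sigma_j:=\nu(V\setminus N(v_j))$ and $W_{j+1}:=W_j\cap N(v_j)$.
\item Otherwise put $\sigma_j:=\nu(W_j)$ and $W_{j+1}:=\emptyset$.
\end{itemize}
In both cases
\begin{equation}\label{Wj}
\nu(W_{j+1})\geq\nu(W_j)-\sigma_j.
\end{equation}
In the first case, (\ref{nondeg}) gives $a+\sigma_j\leq\nd(v_j)\leq\tau$. In the second, $V^+$ and $W_j$ are disjoint sets of small vertices, so $a+\sigma_j\leq|V^+|+|W_j|\leq\tau$. Thus in both cases
\begin{equation}\label{Wdeg}
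a+\sigma_j\leq\tau\qquad\text{and}\qquad\nd(v)\geq a+\sigma_j\ \text{ for all }v\in V^+\cup W_j.
\end{equation}

\medskip\noindent
\textbf{Claim 2.}
\emph{$s\leq\sigma_1+\dots+\sigma_{r-2}$.}

\medskip\noindent
If the second case ever occurs, then $W_{r-1}=\emptyset$ and the claim follows from (\ref{Wj}). So assume that $v_1,\dots,v_{r-2}$ are all defined. They form a clique with $x$. Let $K$ be a neutral tile and put $c_j:=|K\setminus N(v_j)|$. It suffices to show that
\begin{equation}\label{tile}
|K\cap N(x)|\leq c_1+\dots+c_{r-2},
\end{equation}
since multiplying by $w(K)$ and summing over all neutral tiles then gives the claim.

Suppose that (\ref{tile}) fails. Then some $u\in K$ is adjacent to $x$ and to every $v_j$. Also $c_1+\dots+c_{r-2}<r-2$ by Claim~1. For the rest of this paragraph, relabel the $v_j$ so that $c_1\leq\dots\leq c_{r-2}$. Then $c_1+\dots+c_j\leq j$ for all $j$. So we can write $K=\{z_1,\dots,z_r\}$ with $z_r=u$ and $K\setminus N(v_j)\subseteq\{z_1,\dots,z_j\}$ for all $j$. Each of the sets
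$$K_j:=\{v_1,\dots,v_j,z_{j+1},\dots,z_r\}\qquad(0\leq j\leq r-2)$$
is then an $r$-clique, and consecutive ones share at least $r-1$ vertices. Since $K_0=K\in\cC$, we have $K_{r-2}\in\cC$. One more exchange shows that $\{v_1,\dots,v_{r-2},x,u\}\in\cC$. This clique has one vertex in $V^+$ and the rest in $V^0$, contrary to (\ref{dual}). This proves Claim~2.

\medskip\noindent
\emph{Step 3. Defining $s_1,\dots,s_{r-2}$.}

\medskip\noindent
For $1\leq j\leq r-1$ let $\rho_j:=\max\{0,s-\sigma_1-\dots-\sigma_{j-1}\}$. Then $\rho_1=s$, and $\rho_{r-1}=0$ by Claim~2. Moreover $\rho_j\leq\nu(W_j)\leq|W_j|$ by (\ref{Wj}). For $1\leq j\leq r-2$ put $s_{r-1-j}:=\rho_j-\rho_{j+1}$. Then
$$0\leq s_{r-1-j}\leq\sigma_j\qquad\text{and}\qquad s_1+\dots+s_{r-1-j}=\rho_j.$$
By (\ref{atau}) and (\ref{Wdeg}), $(a,s_1,\dots,s_{r-2})$ is a profile. Since $s_1+\dots+s_{r-2}=s$, the vertices of $V^+$ witness (O1), by (\ref{signs}), (\ref{degx}) and the choice of $x$. Finally, $V^+\cup W_j$ has at least $a+\rho_j$ vertices, and by (\ref{Wdeg}) each has non-degree at least $a+s_{r-1-j}$. This is (O2) for the index $r-1-j$.
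\end{proof}

\section{Typical subsets of an $\eta$-Chv\'atal graph}\label{sec:typical}

In this section and the next, fix constants with
$$0<1/n\ll\mu\ll\gamma\ll 1/q\ll\eps\ll\eta\leq 1,$$
where $q$ is an integer. Let $G$ be an $\eta$-Chv\'atal graph on $n$ vertices, and put
$$\xi:=\eta/(2r),\qquad\tau:=(1/r-\xi+\eps)q,\qquad L:=\{v\in V(G):\nd(v)\leq(1/r-\xi/2)n\}.$$

\begin{definition}\emph{(Typical set)}
A set $S$ of $q$ vertices of $G$ is \emph{typical} if
\begin{itemize}
\item[(T1)] $|d_{G[S]}(v)/q-d_G(v)/n|\leq\eps$ for all $v\in S$;
\item[(T2)] $\big||A\cap S|/q-|A|/n\big|\leq\eps$ for every set of the form $A=\{v\in V(G):d_G(v)\leq t\}$.
\end{itemize}
\end{definition}

\begin{proposition}\label{sample}
For every $x\in V(G)$, a uniformly random $q$-set containing $x$ is typical with probability at least $1-q^{-2}$.
\end{proposition}

\begin{proof}
By Hoeffding's inequality~\cite{hoeff}, a hypergeometric random variable with at most $q$ draws differs from its mean by more than $\eps q/4$ with probability at most $2e^{-\eps^2q/8}$. For (T1), apply this to the neighbourhood of each of the $q$ vertices of the set, after conditioning on that vertex. For (T2), order $V(G)$ by degree, and apply it to the at most $3/\eps$ initial segments whose sizes are multiples of $\lfloor\eps n/2\rfloor$. Each set $A$ in (T2) lies between two consecutive such segments, or between the last of them and $V(G)$. So the probability of failure is at most $2(q+3/\eps)e^{-\eps^2q/8}\leq q^{-2}$.
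\end{proof}

\begin{lemma}\label{typical}
Let $S$ be typical. Then at most $\tau$ vertices have non-degree greater than $\tau$ in $G[S]$, and all other vertices of $S$ lie in $L$. Moreover, $S$ has a perfect fractional packing by the main component of $G[S]$.
\end{lemma}

\begin{proof}
The first assertion follows from Proposition~\ref{fewsmall}, (T1) and (T2). By Lemma~\ref{core}, it remains to show that $G[S]$ has no obstruction. Suppose that $(\alpha q,\sigma_1q,\dots,\sigma_{r-2}q)$ is one, and put
$$a:=\max\{1,\lfloor(\alpha-2\eps)n\rfloor\},\qquad s_j:=\max\{0,\lfloor(\sigma_j-2\eps)n\rfloor\}.$$
This is an integer profile for $n$, with $|a-\alpha n|\leq 3\eps n$ and $|s_j-\sigma_jn|\leq 3\eps n$. Furthermore,
\begin{equation}\label{index}
a+s_1+\dots+s_j\leq\max\{1,(\alpha+\sigma_1+\dots+\sigma_j-\eps)n\}\qquad\text{for }0\leq j\leq r-2.
\end{equation}
Suppose that $\lambda>0$ and that at least $\lambda q$ vertices have degree at most $\theta q$ in $G[S]$. Then, by (T1) and (T2), at least $\max\{1,(\lambda-\eps)n\}$ vertices have degree at most $(\theta+\eps)n$ in $G$. So (O1), (O2) and (\ref{index}) give
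$$d_a\leq((r-1)\alpha+\sigma_1+\dots+\sigma_{r-2}+\eps)n\quad\text{and}\quad d_{a+s_1+\dots+s_j}\leq(1-\alpha-\sigma_j+\eps)n$$
for all $1\leq j\leq r-2$. As $\eps\ll\eta$, both (D1) and (D2) fail, and so (D3$'$) holds. By (T2), the number of $v\in S$ with $\nd_G(v)\leq a$ is therefore at least
$$((r-1)(\alpha-3\eps)+\eta-\eps)q>(r-1)(\alpha q+1).$$
If $a=1$, these vertices have non-degree $1$ in $G[S]$. Otherwise $a\leq(\alpha-2\eps)n$, and by (T1) they have non-degree less than $\alpha q$ in $G[S]$. Either way, (O3) is violated.
\end{proof}

\section{A robust Hamilton framework}\label{sec:framework}

We now construct a family $\cH$ to which Theorem~\ref{framework} applies. Let $\cH_0$ be the family of $r$-cliques contained in $L$. Obtain $\cH_{i+1}$ from $\cH_i$ by adding every $r$-clique of $G$ that has an $(r-1)$-subset lying in at least $\gamma n$ members of $\cH_i$. Let $\cH:=\bigcup_i\cH_i$.

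Call an $(r+1)$-set \emph{broken} if it is the union of two $r$-cliques $K\in\cH$ and $K'\notin\cH$. In that case $K\cap K'$ lies in fewer than $\gamma n$ members of $\cH$. Choosing $K\cap K'$, $K$ and $K'$ in turn, we see that
\begin{equation}\label{broken}
\text{there are at most $\gamma n^{r+1}$ broken sets.}
\end{equation}
We will use repeatedly that a random $q$-set containing $x$ includes a given $k$-set that avoids $x$ with probability at most $(q/n)^k$. Put $c:=1/(4q^r)$, so $\gamma\ll c$.

\begin{lemma}\label{linked}
Every vertex $x$ is linked to at least $cn^r$ members of $\cH$, and lies in at least $cn^{r-1}$ members of $\cH$.
\end{lemma}

\begin{proof}
Let $\cH_x$ be the family of those $K\in\cH$ that avoid $x$ and contain at least $r-1$ neighbours of $x$. Let $S$ be a random $q$-set containing $x$. By Proposition~\ref{sample} and (\ref{broken}), with probability at least $1/2$ the set $S$ is typical and $S\setminus\{x\}$ contains no broken set.

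Consider such an $S$. By Lemma~\ref{typical}, some clique in the main component of $G[S]$ contains $x$. Since $q-r\tau\geq 2$, Lemma~\ref{connect}(i) lets us choose greedily an $r$-clique of large vertices of $G[S]$ that avoids $x$. It lies in the main component and in $\cH_0$. Follow a sequence of exchanges in $G[S]$ from this clique until $x$ first appears. As $S\setminus\{x\}$ contains no broken set, all cliques before that point lie in $\cH$. The last of them lies in $\cH_x$.

Hence $|\cH_x|(q/n)^r\geq 1/2$, that is, $|\cH_x|\geq 2cn^r$. At most $\gamma n^r$ members of $\cH$ have an $(r-1)$-subset lying in fewer than $\gamma n$ members of $\cH$. For every other $K\in\cH_x$, the clique formed by $x$ and $r-1$ of its neighbours in $K$ belongs to $\cH$. This proves the first assertion. The second follows, because each clique containing $x$ arises in this way from at most $n$ cliques $K$.
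\end{proof}

\begin{lemma}\label{robust}
Every $\mu$-approximation $G'$ of $G$ satisfies {\rm(F1)--(F3)}.
\end{lemma}

\begin{proof}
By Proposition~\ref{fewsmall}, Lemma~\ref{connect} applies to $G$ and $L$ with parameter $(1/r-\xi/2)n$. It also applies to $G'$ and $L':=L\cap V(G')$ with parameter $(1/r-\xi/2+\mu)n$.

In particular, $\cH'\cap\cH_0$ lies in one tight component of $G'$. Suppose that $K\in\cH'$ belongs to $\cH_{i+1}\setminus\cH_i$. Some $(r-1)$-subset of $K$ lies in at least $\gamma n$ members of $\cH_i$, and at most $(r-1)\mu n$ of these are not cliques in $G'$. So $K$ differs by an exchange from a member of $\cH'\cap\cH_i$. Now (F1) follows by induction on $i$.

By Lemma~\ref{connect}(i), $G'$ has an $(r+1)$-clique with at least $r$ vertices in $L'$. Each of its $r$-subsets contains an $(r-1)$-clique in $L$, which lies in at least $r\xi n/2\geq\gamma n$ members of $\cH_0$. So these $r$-subsets belong to $\cH_1$, and (F2) holds.

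It remains to prove (F3). Call a vertex \emph{bad} if it lies in more than $\sqrt\gamma\,n^r$ broken sets. By (\ref{broken}) there are at most $(r+1)\sqrt\gamma\,n$ bad vertices. By Lemma~\ref{linked}, every vertex of $G'$ lies in at least $(c-2\mu)n^{r-1}$ members of $\cH'$, while any two vertices lie together in at most $n^{r-2}$. So we can greedily cover the bad vertices of $G'$ by at most $(r+1)\sqrt\gamma\,n$ disjoint members of $\cH'$. Let $V^*$ be the set of remaining vertices of $G'$. Then $n-|V^*|\leq 2r^2\sqrt\gamma\,n$, and it suffices to find a perfect fractional packing of $V^*$ by members of $\cH'$.

Suppose there is none. By Farkas' lemma there is $y:V^*\to\mathbb R$ such that $y(V^*)>0$ and $y(K)\leq 0$ for every $K\in\cH'$ with $K\subseteq V^*$. Let $x\in V^*$ maximise $y$, and put $M:=y(x)>0$.

Call a $q$-set $S$ \emph{clean} if it is typical, lies in $V^*$, contains no broken set and satisfies $G'[S]=G[S]$. The main component of $G[S]$ then meets $\cH_0$, and so it is contained in $\cH'$. By Lemma~\ref{typical}, every clean set therefore has $y(S)\leq 0$. Since $x$ is not bad, a random $q$-subset of $V(G)$ containing $x$ fails to be clean with probability at most
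$$q^{-2}+2r^2\sqrt\gamma\,q+(\gamma q^{r+1}+\sqrt\gamma\,q^r)+(\mu q+\mu q^2)<\frac1{2q}.$$
Conditioning on $S\subseteq V^*$ can only decrease this probability. Every $q$-subset $S$ of $V^*$ has $y(S)\leq qM$. So a uniformly random $q$-subset $S$ of $V^*$ containing $x$ satisfies $\mathbb E\,y(S)<M/2$. On the other hand,
$$\mathbb E\,y(S)=M+\frac{q-1}{|V^*|-1}\,(y(V^*)-M)\geq\frac M2.$$
This contradiction proves (F3).
\end{proof}

Theorem~\ref{framework} and Lemmas~\ref{linked} and~\ref{robust} together give the following.

\begin{theorem}\label{linear}
For all $\Delta,\eta>0$ there are $\beta>0$ and $n_0$ with the following property. Every $\eta$-Chv\'atal graph on $n\geq n_0$ vertices contains $C_n^{r-1}$, and every $r$-colourable graph on $n$ vertices with maximum degree at most $\Delta$ and bandwidth at most $\beta n$.
\end{theorem}

\section{Proof of Theorem~\ref{main}}\label{sec:final}

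Choose constants with $0<1/n_0\ll\beta\ll\delta\ll\eta,\,1/\Delta,\,\Delta-r+1$. Let $G$ and $H$ be as in the theorem. For $a\leq\delta n$, the number of vertices required in (D3) is $\lfloor\Delta a\rfloor$. Let $k$ be the largest integer with $0\leq k\leq\delta n$ such that (D3) holds for all $1\leq a\leq k$. List the vertices of $G$ as $u_1,\dots,u_n$ in order of non-increasing degree, and let $T:=\{u_1,\dots,u_{\lfloor\Delta k\rfloor}\}$. Obtain $G^+$ from $G$ by joining each vertex of $T$ to all other vertices.

\medskip\noindent
\textbf{Claim.}
\emph{If $G^+$ contains $H$, then so does $G$.}

\medskip\noindent
Take a copy of $H$ in $G^+$, and regard the vertices of $H$ as positions. Vacate the positions occupied by $T$. We refill them with $u_{|T|},\dots,u_1$, in this order. When $u_j$ is to be placed, $j$ positions are vacant. Let $1\leq a\leq k$ satisfy $\lfloor\Delta(a-1)\rfloor<j\leq\lfloor\Delta a\rfloor$. By (D3), $u_j$ has at most $a-1$ non-neighbours in $G$ other than itself. So at most $\lfloor\Delta(a-1)\rfloor<j$ positions are adjacent in $H$ to a position occupied by one of them. Place $u_j$ in any other vacant position. At the end we have a copy of $H$ in $G$, which proves the claim.

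\medskip\noindent
\textbf{Case 1.}
\emph{$k=\lfloor\delta n\rfloor$.}

\medskip\noindent
We check that $G^+$ is $\delta^2$-Chv\'atal. Since $|T|\geq(r-1)k+\delta^2n$, condition (D3$'$) holds in $G^+$ for all $a\leq k$. For $a>k$ we have $a>\delta n$, so the number in (D3) is at least $(r-1)a+\delta^2n$. As no degree has decreased, the hypothesis on $G$ takes care of every profile with $a>k$. So $G^+$ contains $H$ by Theorem~\ref{linear}.

\medskip\noindent
\textbf{Case 2.}
\emph{$k<\lfloor\delta n\rfloor$.}

\medskip\noindent
Now (D3) fails for $a=k+1$. Let $B:=\{u_{n-k+1},\dots,u_n\}$ and $\kappa:=|B\cup T|\leq(\Delta+1)\delta n$. Obtain $G^*$ from $G$ by deleting $B\cup T$. It has $n^*:=n-\kappa$ vertices, and its degree sequence satisfies $d^*_i\geq d_{i+k}-\kappa$. We show that $G^*$ is $\delta$-Chv\'atal. Let $(a,s_1,\dots,s_{r-2})$ be an integer profile for $n^*$.

Suppose first that $a>\sqrt\delta\,n$, and apply the hypothesis on $G$ to the same profile. If (D1) or (D2) holds in $G$, then it holds in $G^*$ with $\eta/2$ in place of $\eta$. If (D3) holds in $G$, then the number of vertices of non-degree at most $a$ in $G^*$ is at least
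$$\lfloor\min\{\Delta a,(r-1)a+\eta n\}\rfloor-\kappa\geq(r-1)a+\delta n.$$

Suppose instead that $a\leq\sqrt\delta\,n$. Put $s'_j:=\max\{0,s_j-k\}$. Then $(k+1,s'_1,\dots,s'_{r-2})$ is an integer profile for $n$, so it satisfies (D1) or (D2) in $G$. In the former case
$$d^*_a\geq d_{k+1}-\kappa\geq s_1+\dots+s_{r-2}+\eta n-rk-\kappa\geq(r-1)a+s_1+\dots+s_{r-2}+\eta n/2.$$
In the latter case there is $j$ with
$$d^*_{a+s_1+\dots+s_j}\geq d_{k+1+s'_1+\dots+s'_j}-\kappa\geq n^*-(k+1)-s_j+\eta n\geq n^*-a-s_j+\eta n/2.$$
So $G^*$ is indeed $\delta$-Chv\'atal.

Choose an independent set $Y$ of $k$ vertices in $H$. Choose a set $Y'\subseteq V(H)\setminus Y$ of size $|T|=\lfloor\Delta k\rfloor$ that contains all neighbours of $Y$. Obtain $H^*$ from $H$ by deleting $Y\cup Y'$. Either $H^*\subseteq C_{n^*}^{r-1}$, or $H^*$ is $r$-colourable with bandwidth at most $2\beta n^*$. So $G^*$ contains $H^*$ by Theorem~\ref{linear}. Mapping $Y$ onto $B$ and $Y'$ onto $T$ extends this to a copy of $H$ in $G^+$.

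\medskip
In both cases the claim shows that $G$ contains $H$.
\hfill$\square$

\section{Concluding remarks}

It remains open to close the gap between the two parts of Theorem~\ref{squares}. Proposition~\ref{indices} shows that the graphs of Proposition~\ref{extremal} cannot be the only extremal examples in a full characterisation. The proof of Lemma~\ref{core} uses no information about the degrees of the vertices in $V^-$, and this seems the natural place to look for further conditions.

The error term in the first alternative of Theorem~\ref{powers} cannot be dropped, as is shown for $r=3$ in the arXiv version of~\cite{bkt}. For perfect packings, the exact form of Question~\ref{bktq} is still open for $r\geq 3$. Here a positive answer for all large $n$ would imply a positive answer for all $n$. To see this, let $G$ satisfy the hypothesis of the question. Add $k$ isolated vertices, and then $(r-1)k$ vertices adjacent to all others. The new graph satisfies the second alternative for $i\leq k$, and at $i+k$ it satisfies whichever alternative $G$ satisfies at $i$. It has a perfect $K_r$-packing if and only if $G$ does. So removing the error terms from Corollary~\ref{packing} would give a strengthening of the Hajnal--Szemer\'edi theorem for graphs of every order.

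\end{document}
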